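\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Oo{{\mathcal O}}
\def\Mm{{\mathcal M}}
\def\Pp{{\mathcal P}}
\def\gr{{\rm gr}}
\def\tr{{\rm tr}}
\def\ord{{\rm ord}}

\begin{document}
\setcounter{tocdepth}{2}
\title[Projective overweight deformations]{PROJECTIVE OVERWEIGHT DEFORMATIONS AND ABHYANKAR VALUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric geometry, Valuations, Finite generation, Local uniformization}
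\subjclass[2020]{14M25, 14E15, 13A18}

\begin{abstract}
Let $X$ be a projective variety over an arbitrary field and $\nu$ a valuation of its function field, trivial on the ground field. We prove that $\nu$ is Abhyankar if and only if there are a birational morphism $X'\to X$ of projective varieties and an ample line bundle on $X'$ whose section ring has a finitely generated graded ring with respect to $\nu$. One can take $X'$ regular at the center of $\nu$ and finite over a toric variety, with $\nu$ the only extension of a monomial valuation. Thus the finite generation which Teissier obtained for one local ring holds for a whole projective model. For a rational valuation over an algebraically closed field, that model is an overweight deformation of a projective toric variety. An example in the plane shows that its polarization cannot in general be chosen close to a given one.

We also remove the hypothesis of finite generation from Teissier's toric embedded local uniformization theorem. On an excellent equicharacteristic local domain with algebraically closed residue field, a valuation is uniformized by a toric map in every sufficiently large finite system of coordinates if and only if it is Abhyankar.
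\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Teissier's paper \cite{Te} compares a ring with the graded ring attached to a valuation. When the second is finitely generated, the first is an overweight deformation of it and toric geometry uniformizes the valuation. We examine here how far finite generation can be achieved, and how far it is needed.

Let $\nu$ be a valuation of a field $K$, with ring $(R_\nu,m_\nu)$, residue field $k_\nu$ and value group $\Phi$ of rational rank $r$. Suppose that it dominates a noetherian local domain $(R,m)$ with fraction field $K$. Abhyankar's inequality reads $r+\tr_{R/m}k_\nu\leq\dim R$. The valuation is \emph{Abhyankar} when equality holds, and \emph{rational} when $k_\nu=R/m$. The ideals $\Pp_\phi=\{f\in R\mid\nu(f)\geq\phi\}$ and $\Pp^+_\phi=\{f\in R\mid\nu(f)>\phi\}$ define the graded domain $\gr_\nu R=\bigoplus_\phi\Pp_\phi/\Pp_\phi^+$. A \emph{$\nu$-modification} of $R$ is the localization at the center of $\nu$ of a finitely generated $R$-subalgebra of $R_\nu$.

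For a rational valuation of a complete equicharacteristic $R$ with algebraically closed residue field, the two main results of \cite{Te} are as follows.
\begin{enumerate}
\item[(i)] If $\gr_\nu R$ is finitely generated, a toric map in representatives of its generators is an embedded local uniformization of $\nu$ (\cite{Te}, Theorem 5.3).
\item[(ii)] The valuation is Abhyankar if and only if $\gr_\nu R'$ is finitely generated for some $\nu$-modification $R'$ of $R$ (\cite{Te}, Theorem 7.21).
\end{enumerate}
They imply local uniformization for Abhyankar valuations of excellent equicharacteristic local domains with algebraically closed residue field. For function fields, this uniformization is due to Knaf and Kuhlmann \cite{KK} when the residual extension is separable (see also \cite{Tem}) and to Cutkosky \cite{Cu3} in general; their theorems give the finite generation in (ii) in that setting. Cutkosky also showed in \cite{Cu1} that the modification in (ii) cannot be omitted.

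All these results concern the local ring at the center of $\nu$. Our main result extends (ii) to a whole projective model. Let $X$ be a projective variety over a field $k$ and $\nu$ a valuation of $k(X)$, trivial on $k$. It is Abhyankar when $r+\tr_kk_\nu=\dim X$. We prove in Theorem \ref{main}:

\smallskip\noindent
\emph{The valuation $\nu$ is Abhyankar if and only if there exist a birational morphism $X'\to X$ of projective varieties and an ample line bundle $L$ on $X'$ such that
$$\gr_\nu\Big(\bigoplus_{n\geq0}H^0(X',L^n)\Big)$$
is a finitely generated $k$-algebra. One can then take $X'$ normal, regular at the center of $\nu$, and finite over a toric variety, in such a way that $\nu$ is the only extension of a monomial valuation.}
\smallskip

There is no condition on $k$, on $k_\nu$ or on the rank of $\nu$. Localizing at the center gives back the known local statements for function fields. When $k$ is algebraically closed and $k_\nu=k$, the homogeneous equations of $X'$ are overweight deformations of binomials (Corollary \ref{equations}). If moreover $\nu$ has rank one, the toric variety defined by these binomials can be chosen with normalization $\P^{\dim X}$ (Theorem \ref{rankone}).

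Finite generation for a section ring is the condition which produces toric degenerations in \cite{An} and is called the existence of a finite Khovanskii basis in \cite{KM}. It is much more restrictive than its local counterpart. It fails for many polarized nonsingular curves (\cite{KMM}; see also \cite{IW}), and for some valuations of $\P^2$ which are monomial in local analytic coordinates (\cite{LXZ}, Theorem 6.1). For curves our theorem is classical: one takes a multiple of the center as $L$. In higher dimension, the positive results known to us either choose the valuation to suit the variety, as in \cite{AKL} and \cite{KMM}, or concern special valuations of special varieties, such as the Fano varieties of \cite{LXZ}. As far as we know the theorem is new also in characteristic zero.

The proof uses neither resolution of singularities, nor local uniformization, nor the theory of the defect. We construct a transcendence basis over which $\nu$ has no conjugate, and then modify it by a general monomial projection so that toric blowing-ups in that basis suffice to dominate $X$.

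One would like to take $X'=X$, or at least to take $L$ close to the pull-back of a given polarization of $X$, as in Fujita approximation. Section \ref{cubic} shows that even the second statement is false, already for $X=\P^2$.

Our other result improves (i) in its original setting. Theorem \ref{local} shows that for every Abhyankar valuation, whether $\gr_\nu R$ is finitely generated or not, a toric map in finitely many members of any generating sequence uniformizes $\nu$, with no preliminary modification of $R$. This remains true when arbitrary further coordinates are added, and that stability characterizes Abhyankar valuations. This provides the toric embedded uniformizations asked for in the first problem at the end of \cite{Te}.

\section{Isolating bases and section rings}\label{isol}
In Sections \ref{isol}, \ref{constr} and \ref{proj}, $k$ is any field, a variety is an integral separated $k$-scheme of finite type, and $K$ is the function field of a variety of dimension $d\geq1$. Valuations of $K$ are trivial on $k$. The extensions to an algebraic extension of a valuation with group $\Phi_0$ are viewed as maps with values in $\Phi_0\otimes\Q$.

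We first fix our conventions on fans. Let $b\colon M\to\Phi$ be a homomorphism from a lattice to a totally ordered group, and $\Sigma$ a fan in the dual of $M\otimes\R$. Assume either that $\Sigma$ is complete, or that $M=\Z^N$, that $b(\N^N)\subset\Phi_{\geq0}$ and that $\Sigma$ has support $\R^N_{\geq0}$. By the valuative criterion of properness there is a unique $\sigma\in\Sigma$ such that $b\geq0$ on $\check\sigma\cap M$, with equality exactly on $\sigma^\perp\cap M$. We call it the cone \emph{picked by $b$}.

We say that $\Sigma$ is \emph{compatible} with a finite set $E\subset M$ if no element of $E$ changes sign on a cone of $\Sigma$. Then every $a\in E\cup(-E)$ with $b(a)\geq0$ lies in $\check\sigma$. Indeed, if $-a\in\check\sigma$ then $b(a)=0$, so that $a\in\sigma^\perp$. Regular fans of either kind compatible with a given $E$ exist, and the complete ones can be taken projective (\cite{CLS}, Chapter 11).

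If $\Phi\simeq\Z^r$, call a subsemigroup $Q\ni0$ of $\Phi$ \emph{basic} when it is generated by a basis of $\Phi$ made of positive elements. Taking for $b$ the identity, we see that every finite subset of $\Phi_{\geq0}$ lies in a basic semigroup (compare \cite{Te}, Proposition 2.3). A property holds \emph{for large $Q$} if it holds for all basic $Q$ containing a suitable finite subset of $\Phi_{\geq0}$.

\smallskip
Let $X$ be a projective variety with function field $K$ and $L$ an ample line bundle. A nonzero rational section of $L$ embeds
$A(X,L)=\bigoplus_{n\geq0}H^0(X,L^n)$
in $K[t]$, and we set $\nu(ft^n)=\nu(f)$. Filtering each $H^0(X,L^n)$ by $\nu$ gives a domain $\gr_\nu A(X,L)$, graded by the semigroup
$$\Gamma(X,L,\nu)=\{(n,\nu(s))\mid 0\neq s\in H^0(X,L^n)\}\subset\N\times\Phi.$$
Another rational section changes only the indexing. Since $H^0(X,L^n)$ has finite dimension, $\nu$ takes finitely many values on it, and the associated graded space has the same dimension.

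\begin{proposition}\label{necessary}
If $\gr_\nu A(X,L)$ is finitely generated over $k$, then $\nu$ is Abhyankar.
\end{proposition}
\begin{proof}
This algebra has the Hilbert function of $A(X,L)$, hence dimension $d+1$. It is graded by $\Z\times\Phi$, and the quotient of two nonzero homogeneous elements of the same degree lies in $k_\nu$. Its transcendence degree is therefore at most $1+r+\tr_kk_\nu$. Thus $r+\tr_kk_\nu\geq d$.
\end{proof}

A valuation of $k(x)=k(x_1,\dots,x_d)$ is \emph{monomial} if the value of every polynomial is the least value of its monomials. If elements $x_1,\dots,x_d$ of $K$ have rationally independent values, they form a transcendence basis, and $\nu|k(x)$ is the monomial valuation determined by these values.

\begin{definition}
A transcendence basis $x=(x_1,\dots,x_d)$ of $K$ \emph{isolates} $\nu$ if $\nu|k(x)$ is monomial and has $\nu$ as its only extension to $K$.
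\end{definition}

The link between uniqueness of the extension and integrality of graded rings appears, for local rings, in \cite{Cu2}. Here is its projective form.

\begin{proposition}\label{finite}
Assume that $x$ isolates $\nu$. Let $Z$ be a normal projective toric variety with torus ${\rm Spec}\,k[x_1^{\pm1},\dots,x_d^{\pm1}]$, let $\pi\colon X'\to Z$ be its normalization in $K$, and let $L_Z$ be ample on $Z$. Then $\gr_\nu A(X',\pi^*L_Z)$ is a finite module over $\gr_\nu A(Z,L_Z)\simeq A(Z,L_Z)$, hence a finitely generated $k$-algebra. Every element of $\Gamma(X',\pi^*L_Z,\nu)$ has a positive multiple in $\Gamma(Z,L_Z,\nu)$.
\end{proposition}
\begin{proof}
We may write $S=A(Z,L_Z)=k[x^mt^n\mid m\in n\Delta]$ for a lattice polytope $\Delta$. This is a normal finitely generated algebra with fraction field $k(x,t)$, and $\gr_\nu S\simeq S$ because $\nu|k(x)$ is monomial. The ring $A=A(X',\pi^*L_Z)$ is finite over $S$.

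Let $0\neq ft^n\in A$, and let $T^e+a_1T^{e-1}+\dots+a_e$ be the minimal polynomial of $f$ over $k(x)$. Since $S$ is normal, $a_jt^{jn}\in S$ for all $j$. Fix an extension $\bar\nu$ of $\nu|k(x)$ to an algebraic closure. Each root of the polynomial is $\tau(f)$ for a $k(x)$-embedding $\tau$ of $K$, and $\bar\nu\circ\tau=\nu$ by uniqueness. So all the roots have value $\nu(f)$. Therefore
$$\nu(a_j)\geq j\nu(f)\quad(1\leq j\leq e),\qquad \nu(a_e)=e\nu(f).$$
The equality gives the last assertion. The inequalities show that the equation of $ft^n$, read in degree $(en,e\nu(f))$, is an equation of integral dependence for its initial form. Hence $\gr_\nu A$ is integral over $\gr_\nu S$.

Any $[K:k(x)]+1$ nonzero homogeneous elements of $A$ satisfy a nontrivial linear relation with homogeneous coefficients in $S$. Its terms of least value give a nontrivial relation between their initial forms. So the fraction field of $\gr_\nu A$ is finite over that of $\gr_\nu S$. By Noether's theorem the integral closure of $\gr_\nu S$ in this field is a finite module, and it contains $\gr_\nu A$.
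\end{proof}

We say that $\nu'$ is \emph{composed with} $\nu$ if $R_{\nu'}\subset R_\nu$. Every Abhyankar valuation $\nu$ of $K$ admits such a $\nu'$ of rational rank $d$. To obtain it, give rationally independent values to a transcendence basis of $k_\nu$ over $k$, extend this monomial valuation to $k_\nu$, and compose with $\nu$.

\begin{lemma}\label{coarse}
If $\nu'$ is composed with $\nu$ and $x$ isolates $\nu'$, then $x$ isolates $\nu$.
\end{lemma}
\begin{proof}
The valuation $\nu$ is the image of $\nu'$ by an order preserving homomorphism, so it is monomial on $k(x)$. Let $\mu$ be an extension of $\nu|k(x)$ to $K$. The valuation $\nu'|k(x)$ induces a valuation of the residue field of $\nu|k(x)$. Extend it to $k_\mu$ and compose with $\mu$. The result extends $\nu'|k(x)$, so it is $\nu'$. Thus $R_\mu$ and $R_\nu$ both contain $R_{\nu'}$, and one contains the other. Two comparable extensions of a valuation ring to an algebraic extension are equal.
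\end{proof}

\section{Construction of isolating bases}\label{constr}
In this section $X$ is a projective variety with function field $K$, the valuation $\nu$ has rational rank $d$, and $R$ is the local ring of $X$ at its center. Each of the three subsections improves the transcendence basis.

\subsection{Separating $\nu$ from its conjugates}
The first step is a standard limit argument; compare \cite{Tem}, \S5.

\begin{lemma}\label{separate}
There are $u_1,\dots,u_d\in K$ with positive, rationally independent values which have the following property. Let $\Oo$ be the localization at the center of $\nu$ of the integral closure of $k[u]$ in $K$. Then $\Oo$ contains $R$, and $\nu$ is the only extension of $\nu|k(u)$ which dominates $\Oo$.
\end{lemma}
\begin{proof}
Choose $z_1,\dots,z_d$ with rationally independent values and let $V_0$ be the ring of $\nu|k(z)$. Write an element of $V_0$ as a quotient of polynomials, and divide both by the monomial of least value of the denominator. All the monomials which then appear have nonnegative value. Hence every finite subset of $V_0$ lies in $k[u]_{(u)}$, for some basis $u$ of the group of Laurent monomials in $z$ whose members have positive values.

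Let $W$ be the integral closure of $V_0$ in $K$. It has finitely many maximal ideals, and its localizations at them are the rings of the extensions of $\nu|k(z)$ (\cite{Bo}, Chap. VI, \S8). Write $R_\nu=W_{\mathfrak n}$, and choose $h\in W\setminus\mathfrak n$ in all the other maximal ideals. The ring $R$ is a localization of an algebra $k[a_1/c,\dots,a_l/c]$ with $a_j\in W$ and $c\in W\setminus\mathfrak n$. Choose $u$ such that $h$, $c$ and the $a_j$ are integral over $k[u]_{(u)}$. Then they lie in $\Oo$, and $h$ and $c$ are units there. So $R\subset\Oo$. Every other extension gives $h$ a positive value and cannot dominate $\Oo$.
\end{proof}

\subsection{Removing the other points of the fiber}
We need a case of the theorem of Zariski and Fujita on finite base loci (\cite{Za}, \cite{Fu}). We include a proof, valid over any field.

\begin{lemma}\label{ZF}
Let $L$ be a line bundle on a projective variety $Y$, and $s_1,\dots,s_d$ sections of $L$ whose only common zero is a closed point $P$. For every large $n$, some section of $L^n$ does not vanish at $P$.
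\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the ideal sheaf such that the $s_i$ generate $\mathfrak aL$, and let a variable $T_i$ act by multiplication by $s_i$. The sheaf $\bigoplus_n\mathfrak a^nL^n$ is a quotient of $\Oo_Y[T_1,\dots,T_d]$. It is thus a coherent sheaf on $Y\times\A^d$, which is proper over $\A^d$. So $\bigoplus_nH^1(Y,\mathfrak a^nL^n)$ is a finitely generated $k[T]$-module. The same holds for its submodule $\bigoplus_nC_n$, where
$$C_n={\rm Coker}\big(H^0(Y,L^n)\to H^0(Y,L^n/\mathfrak a^nL^n)\big).$$
Hence $C_n=\sum_iT_iC_{n-1}$ for large $n$. The sheaf $L^n/\mathfrak a^nL^n$ is supported at $P$, and a generator of it is the sum of the image of a global section $g$ and of multiples of the $s_i$. These multiples vanish at $P$, so $g$ does not.
\end{proof}

\begin{proposition}\label{onepoint}
There are $x_1,\dots,x_d\in K$ with positive, rationally independent values which isolate $\nu$, and such that the integral closure of $k[x]_{(x)}$ in $K$ is the local ring $\Oo$ of Lemma \ref{separate}.
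\end{proposition}
\begin{proof}
Write $u_i=s_i/s_0$, where $s_0,\dots,s_d$ are homogeneous coordinates on $\P^d$. Let $Y_0$ be the normalization of this $\P^d$ in $K$ and $P\in Y_0$ the center of $\nu$, so that $\Oo_{Y_0,P}=\Oo$. The common zeros of $s_1,\dots,s_d$ on $Y_0$ form a finite set containing $P$. Let $\mathcal I$ be the ideal sheaf which equals $(u_1,\dots,u_d)$ at the points of this set other than $P$, and is trivial elsewhere. On the blowing-up $Y$ of $\mathcal I$, set $L=\Oo(1)\otimes\mathcal I\Oo_Y$. Then $s_1,\dots,s_d$ are sections of $L$ whose only common zero is $P$.

By Lemma \ref{ZF} there are $n\geq1$ and a section $g$ of $L^n$ with $g(P)\neq0$. Set $x_i=s_i^n/g$. This is the product of $u_i^n$ by a unit of $\Oo$, so $\nu(x_i)=n\nu(u_i)$. The proper morphism
$$(g:s_1^n:\dots:s_d^n)\colon Y\longrightarrow\P^d$$
has fiber $\{P\}$ over the origin $x=0$, and is therefore finite over a neighborhood of the origin. So $\Oo$ is finite over $k[x]_{(x)}$. Being normal, it is the integral closure of this ring in $K$.

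It follows that every valuation of $K$ which is positive on all the $x_i$ dominates $\Oo$. This applies to any extension $\mu$ of $\nu|k(x)$. Then $n\mu(u_i)=\mu(x_i)=n\nu(u_i)$, so that $\mu$ extends $\nu|k(u)$. Lemma \ref{separate} gives $\mu=\nu$.
\end{proof}

\subsection{Dominating the given variety}
The models obtained from $x$ by Proposition \ref{finite} need not dominate $X$. We correct this with a general monomial projection. The idea of such projections, and the next lemma, come from Bieri and Groves \cite{BG}.

\begin{lemma}\label{subspaces}
Given $f_1,\dots,f_l\in K^*$, there are finitely many vector subspaces $V\subset\Q^l$ of dimension $\leq d$ with the following property. For every valuation $v$ of $K$, with group $\Phi_v$, the vector $(v(f_1),\dots,v(f_l))$ lies in $V\otimes\Phi_v$ for one of them.
\end{lemma}
\begin{proof}
Start from the family $\{\Q^l\}$. If a member $V$ has dimension $>d$, choose $d+1$ coordinates which are linearly independent on $V$. The corresponding $f_i$ satisfy a nonzero polynomial relation over $k$. For each $v$, two distinct monomials of this relation have the same value. The difference of their exponents is a linear form which is not zero on $V$. So we can replace $V$ by finitely many of its hyperplanes, and repeat.
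\end{proof}

\begin{proposition}\label{dominate}
There are $y_1,\dots,y_d\in K$ with rationally independent values which isolate $\nu$, and a finite set $\Mm\subset\Z^d$, with the following property. If $Z$ is the toric variety with torus ${\rm Spec}\,k[y_1^{\pm1},\dots,y_d^{\pm1}]$ defined by a complete fan compatible with $\Mm$, and $X'$ is its normalization in $K$, the birational map $X'\dashrightarrow X$ is a morphism.
\end{proposition}
\begin{proof}
Take $x$ and $\Oo$ as in Proposition \ref{onepoint}, and embed $X$ in $\P^N$. Since $R\subset\Oo$, the generic point of $X$ has homogeneous coordinates $g_0,\dots,g_N\in\Oo$, one of which, say $g_0$, is a unit. After multiplying them by an element of $k[x]\setminus(x)$, we may assume that they are integral over $k[x]$. After adding $g_0$ to those which are not units, which is a linear change of coordinates, we may assume that all are units of $\Oo$.

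For a valuation $v$ of $K$, set $c(v)=\min(0,v(x_1),\dots,v(x_d))$. Let $n\geq1$ bound the degrees of the coefficients of equations of integral dependence for the $g_j$. Then
\begin{equation}\label{bound}
v(g_j)\geq n\,c(v)\quad\hbox{for all $v$ and $j$.}
\end{equation}

Apply Lemma \ref{subspaces} to $x_1^n,\dots,x_d^n,g_0,\dots,g_N$. We obtain subspaces $V$ of $\Q^d\times\Q^{N+1}$. For a $d\times(N+1)$ matrix $a=(a_{ij})$, consider the projection
$$p_a\colon\Q^d\times\Q^{N+1}\to\Q^d,\qquad(\alpha,\beta)\mapsto\alpha-a\beta.$$
Its injectivity on a given $V$ is a Zariski open condition on $a$. This condition is not empty. Indeed, some subspace of dimension $N+1$ meets both $V$ and $\Q^d\times\{0\}$ only in $0$, and it is the kernel of some $p_a$. We can therefore choose a rational matrix $a$ such that
$$a_{ij}>0,\qquad\sum_ja_{ij}<1,\qquad p_a\hbox{ is injective on each }V.$$
Let $q\geq1$ be a common denominator of the $a_{ij}$, and set
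$$y_i=x_i^{qn}\prod_{j=0}^Ng_j^{-qa_{ij}},\qquad1\leq i\leq d.$$
The values $\nu(y_i)=qn\nu(x_i)$ are positive and rationally independent.

\smallskip\noindent\emph{The basis $y$ isolates $\nu$.} Let $\mu$ extend $\nu|k(y)$. From \eqref{bound} and $c(\mu)\leq0$ we get
$$0<\mu(y_i)\leq qn\big(\mu(x_i)-c(\mu)\big)\quad\hbox{for all }i.$$
So no $\mu(x_i)$ equals $c(\mu)$, which means that $c(\mu)=0$ and all $\mu(x_i)>0$. Thus $\mu$ dominates $\Oo$ and $\mu(g_j)=0$ for all $j$. It follows that $\mu(x_i)=\nu(x_i)$ for all $i$. Since $x$ isolates $\nu$, we have $\mu=\nu$.

\smallskip\noindent\emph{The set $\Mm$.} On each $V$, each linear form $\beta_j-\beta_l$ is a rational combination of the components of $p_a$. Hence there are an integer $e\geq1$ and a finite set $\Mm\subset\Z^d$ such that, for every valuation $v$ of $K$ and all $j,l$,
\begin{equation}\label{control}
e\,v(g_j/g_l)=v(y^m)\quad\hbox{for some }m\in\Mm.
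\end{equation}

\smallskip\noindent\emph{The map $X'\dashrightarrow X$ is a morphism.} Let $G\subset X'\times X$ be the closure of its graph. By Zariski's main theorem it suffices to show that $G\to X'$ has finite fibers. Suppose that a curve $C\subset G$ lies over a closed point $p\in X'$. Then $C$ is not contracted in $X$. So some $f=g_j/g_l$ is regular at the generic point of $C$, with residue transcendental over $k$.

Let $v$ be a valuation of $K$ which dominates $\Oo_{G,C}$, and hence $\Oo_{X',p}$. Let $\bar v$ be a valuation of $k_v$, trivial on $k$ and positive on the residue of $f$, and let $v'$ be the composite valuation. We have $v(f)=0$ and $v'(f)>0$. Applying \eqref{control} to $v'$ gives $m\in\Mm$ with $v(y^m)=0$ and $v'(y^m)>0$. Since the fan is compatible with $\Mm$, one of $y^m$, $y^{-m}$ lies in $\Oo_{X',p}$. It is a unit there, because $v(y^m)=0$. Its residue is then algebraic over $k$, so $\bar v$ vanishes on it. Thus $v'(y^m)=0$, a contradiction.
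\end{proof}

\section{Toric uniformization without finite generation}\label{toric}
In this section $R$ is a noetherian local domain with fraction field $K$, dominated by a valuation $\nu$. Let $\xi=(\xi_1,\dots,\xi_N)$ be nonzero elements of $R$, and define $b\colon\Z^N\to\Phi$ by $b(a)=\nu(\xi^a)$.

Let $\Sigma$ be a regular fan with support $\R^N_{\geq0}$ and $\sigma$ the cone picked by $b$. Denote by $R_\sigma$ the localization at the center of $\nu$ of $R[\xi^a\mid a\in\check\sigma\cap\Z^N]$. It is the local ring, at the point picked by $\nu$, of the strict transform of ${\rm Spec}\,R$ by the toric modification of $\A^N$ defined by $\Sigma$. We have $\check\sigma\cap\Z^N=(\sigma^\perp\cap\Z^N)\oplus\N^s$ with $s=\dim\sigma$. The monomials $z_1,\dots,z_s$ in $\xi$ given by the generators of $\N^s$ are the equations of the components of the toric boundary through that point.

\begin{definition}
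The fan $\Sigma$ \emph{uniformizes} $\nu$ if $R_\sigma$ is regular and $z_1,\dots,z_s$ are part of a regular system of parameters. Borrowing a word from \cite{Te2}, we call $\xi$ \emph{torific} if there is a finite set $E\subset\Z^N$ such that every regular fan with support $\R^N_{\geq0}$ compatible with $E$ uniformizes $\nu$.
\end{definition}

When $R$ is complete and equicharacteristic and the $\xi_i$ generate its maximal ideal, this gives the conclusion of (i): in the embedding defined by $\xi$, the strict transform is nonsingular and transversal to the toric boundary at the point picked by $\nu$.

For a subsemigroup $Q\ni0$ of $\Phi_{\geq0}$, let $R_Q(\xi)$ be the localization at the center of $\nu$ of $R[\xi^a\mid b(a)\in Q]$. For $Q=\Phi_{\geq0}$ we write $R_+(\xi)$.

\begin{definition}
The family $\xi$ is \emph{sufficient} if every element of $K^*$ is the product of a Laurent monomial in $\xi$ by a unit of $R_+(\xi)$. A family $(\xi_i)_{i\in I}$ of nonzero elements of $R$, finite or not, is a \emph{generating sequence} if every nonzero $f\in R$ is a finite sum
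\begin{equation}\label{expansion}
f=\sum_ac_a\xi^a,\qquad c_a\in R,\quad a\in\N^{(I)},\quad\nu(\xi^a)\geq\nu(f).
\end{equation}
\end{definition}

If $\xi$ is sufficient, then $b$ is surjective, $\Phi\simeq\Z^r$ and $R_+(\xi)=R_\nu$. In particular any given element of $R_\nu$ lies in $R_Q(\xi)$ for large $Q$.

\begin{proposition}\label{regular}
Let $\xi$ be sufficient. For large $Q$ the ring $R_Q(\xi)$ is regular, and Laurent monomials $z_1,\dots,z_r$ in $\xi$ whose values generate $Q$ form a regular system of parameters. The family $\xi$ is torific.
\end{proposition}
\begin{proof}
The ring $T=R[\xi^a\mid b(a)=0]$ is noetherian. Let $F_1,\dots,F_l$ be nonzero generators of $m_\nu\cap T$. Write $F_j=\epsilon_j\xi^{a_j}$ with $\epsilon_j\in R_\nu$ and $b(a_j)>0$. For large $Q$ we have $b(a_j)\in Q$ and $\epsilon_j\in R_Q(\xi)$ for all $j$. Now $R_Q(\xi)$ is a localization of $T[z_1,\dots,z_r]$, and its maximal ideal is generated by the $F_j$ and the $z_i$. Each $\xi^{a_j}$ is divisible in $T[z_1,\dots,z_r]$ by some $z_i$. So the $z_i$ alone generate the maximal ideal. By Abhyankar's inequality $\dim R_Q(\xi)\geq r$, and the first assertion follows.

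Let $E$ consist of a basis of ${\rm Ker}\,b$ and of preimages of the finitely many elements which $Q$ had to contain. If $\Sigma$ is regular and compatible with $E$, then $\sigma^\perp\cap\Z^N={\rm Ker}\,b$. So $Q=b(\check\sigma\cap\Z^N)$ is basic, it contains these elements, and $R_\sigma=R_Q(\xi)$.
\end{proof}

\begin{lemma}\label{genseq}
{\rm a)} If $f\neq0$ has an expression \eqref{expansion} in a finite family $\xi$, it is the product of a monomial by a unit of $R_+(\xi)$. In particular a finite generating sequence is sufficient.

{\rm b)} If $R$ is complete, any family whose initial forms generate the $R/m$-algebra $\gr_\nu R$ is a generating sequence.
\end{lemma}
\begin{proof}
a) Some monomial $\xi^{a}$ in \eqref{expansion} has value $\nu(f)$. Then $f/\xi^{a}$ lies in $R_+(\xi)$ and has value zero.

b) Let $f\neq0$, and let $J$ be the ideal generated by the monomials of value $\geq\nu(f)$. Suppose that $f\notin J$. The nonempty sets among the $(f+J)\cap\Pp_\psi$, for $\psi\geq\nu(f)$, form a chain of cosets of ideals. A complete noetherian local ring is linearly compact and all its ideals are closed, so they have a common element $g$. It is a nonzero element of $f+J$ of largest value. Its initial form is a combination of initial forms of monomials of value $\nu(g)$, and these monomials lie in $J$. Subtracting a lift of this combination gives an element of $f+J$ of larger value, a contradiction.
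\end{proof}

\begin{theorem}\label{local}
Let $R$ be an excellent equicharacteristic local domain with algebraically closed residue field, dominated by $\nu$, and let $(\xi_i)_{i\in I}$ be any generating sequence. The following are equivalent:
\begin{enumerate}
\item The valuation $\nu$ is Abhyankar.
\item There is a finite set $B\subset I$ such that every finite family of nonzero elements of $R$ which contains $(\xi_i)_{i\in B}$ is torific.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Composing $\nu$ with a valuation of $k_\nu$ over $R/m$ of maximal rational rank gives a rational Abhyankar valuation $\nu'$ of $R$. By \cite{Te}, Corollary 7.25, there is a regular $\nu'$-modification $R'$ of $R$ with a regular system of parameters $u$ in which $\nu'$ is monomial. An element of $R'$ lies in the ideal generated by the monomials of its expansion in $u$. So $u$ is a generating sequence for $\nu'$ on $R'$, and hence for $\nu$ on the localization $R''$ of $R'$ at the center of $\nu$. By Lemma \ref{genseq}, $u$ is sufficient for $(R'',\nu)$.

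Write $R''$ as a localization of $R[f_1,\dots,f_l]$, where the $f_j$ are nonzero and include the $u_i$. Write each $f_j$ as a quotient of two elements of $R$. Choose $B$ such that these finitely many elements have expressions \eqref{expansion} in $(\xi_i)_{i\in B}$, and let $\xi$ be a finite family containing $(\xi_i)_{i\in B}$. By Lemma \ref{genseq}, each $f_j$ is the product of a Laurent monomial in $\xi$ by a unit of $R_+(\xi)$. Hence $R_+(\xi)$ contains all Laurent monomials in the $f_j$ of nonnegative value, and so contains $R''_+(u)$. Since $u$ is sufficient, so is $\xi$. Proposition \ref{regular} gives (2).

\smallskip
Assume (2), and take $\xi=(\xi_i)_{i\in B}$, with $N$ elements. Choose a fan which uniformizes $\nu$ and is compatible with a basis of ${\rm Ker}\,b$. Then $S=R_\sigma$ is regular, and the boundary equations $z_1,\dots,z_s$ have rationally independent values. Suppose that $\dim S=s$. The dimension formula, valid because $R$ is excellent, gives
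$$\dim R=s+\tr_{R/m}(S/m_S)\leq r+\tr_{R/m}k_\nu,$$
so that $\nu$ is Abhyankar.

Suppose on the contrary that $\dim S>s$, and let $z_1,\dots,z_s,w$ be part of a regular system of parameters. Multiplying $w$ by a unit, we may assume that $w=f\xi^a$ with $f\in R$ and $a\in\Z^N$. We show that $\xi'=(\xi,f^2)$ is not torific.

The element $w^2$ is a Laurent monomial in $\xi'$, and $\Z^{N+1}={\rm Ker}\,b\oplus\Z^{s+1}$, where the second factor has as basis the exponents of $z_1,\dots,z_s,w^2$. Take any regular fan with support $\R^{N+1}_{\geq0}$ compatible with these exponents and with a basis of ${\rm Ker}\,b$. The cone $\sigma'$ picked by $\nu$ satisfies $\check\sigma'\cap\Z^{N+1}={\rm Ker}\,b\oplus Q'$, with $\N^{s+1}\subset Q'\subset\Z^{s+1}$. So $R_{\sigma'}$ is a localization of the $S$-algebra $S[Q']\subset K$ generated by the monomials in $z_1,\dots,z_s,w^2$ with exponent in $Q'$.

Let $k_0$ be the prime field. Since $z_1,\dots,z_s,w^2$ is a regular sequence, it makes $S$ flat over $k_0[\N^{s+1}]$. Hence $S\otimes_{k_0[\N^{s+1}]}k_0[Q']$ injects into $S[1/(z_1\cdots z_sw)]$, and equals $S[Q']$. The new boundary equations generate the same ideal $J$ as the non-invertible elements of $Q'$, and these include all nonzero elements of $\N^{s+1}$. If $U$ is the group of invertible elements of $Q'$, we get
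$$S[Q']/J=\big(S/(z_1,\dots,z_s,w^2)\big)\otimes_{k_0}k_0[U].$$
Thus $R_{\sigma'}/JR_{\sigma'}$ is faithfully flat over the non-reduced local ring $S/(z_1,\dots,z_s,w^2)$. It is therefore not regular, and the fan does not uniformize $\nu$. This contradicts (2).
\end{proof}

\begin{remarks}
\begin{enumerate}
\item By Lemma \ref{genseq} b), when $R$ is complete the theorem applies to arbitrary representatives of generators of $\gr_\nu R$. Statement (i) is the case of a rational valuation with $I$ finite. One may always enlarge $B$ so that the family contains generators of $m$.
\item Given finitely many Abhyankar valuations dominating $R$, the union of the corresponding families is torific for each of them. So one embedding and one toric map uniformize them all.
\end{enumerate}
\end{remarks}

\section{Abhyankar valuations and projective models with finitely generated graded ring}\label{proj}

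\subsection{Statement and proof}
\begin{theorem}\label{main}
Let $X$ be a projective variety of dimension $d\geq1$ over a field $k$, and $\nu$ a valuation of $K=k(X)$, trivial on $k$, with value group $\Phi$. The following are equivalent:
\begin{enumerate}
\item The valuation $\nu$ is Abhyankar.
\item There are a birational morphism $X'\to X$ of projective varieties and an ample line bundle $L$ on $X'$ such that $\gr_\nu A(X',L)$ is a finitely generated $k$-algebra.
\item There are a birational morphism $X'\to X$, with $X'$ normal and projective, and a finite surjective morphism $\pi\colon X'\to Z$ to a normal projective toric variety, such that:
\begin{enumerate}
\item $\nu|k(Z)$ is monomial and $\nu$ is its only extension to $K$;
\item for every ample $L_Z$ on $Z$, the algebra $\gr_\nu A(X',\pi^*L_Z)$ is a finite module over $A(Z,L_Z)$;
\item the local ring of $X'$ at the center of $\nu$ is regular, with a regular system of parameters whose values form a basis of $\Phi$.
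\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{necessary}. Assume (1). Choose $\nu'$ of rational rank $d$ composed with $\nu$. Denote its group by $\Phi'$ and write $\Phi=\Phi'/\Psi$. Take $y$ and $\Mm$ for $\nu'$ as in Proposition \ref{dominate}. The map $m\mapsto\nu'(y^m)$ identifies $M=\Z^d$ with a subgroup of $\Phi'$ of index at most $[K:k(y)]$. In particular $\Phi'\simeq\Z^d$.

Every projective fan compatible with $\Mm$ gives a model which dominates $X$. By Lemma \ref{coarse} and Proposition \ref{finite}, this model satisfies (a) and (b) both for $\nu'$ and for $\nu$. It remains to choose the fan so that (c) holds.

\smallskip\noindent\emph{A finite generating sequence.} Let $X_1$ be one such model and $L_1$ the pull-back of an ample toric bundle. Replacing $L_1$ by a power, we may assume that it is very ample and that $G=\gr_{\nu'}A(X_1,L_1)$ is generated in degree one over its part of degree zero. Let $s_0,\dots,s_N$ be sections of $L_1$ whose initial forms are a $k$-basis of the part of degree one of $G$, with $s_0$ of least value. For $n\geq1$, the initial form of a nonzero section $s$ of $L_1^n$ is a $k$-linear combination of monomials of degree $n$ and value $\nu'(s)$ in those of the $s_i$. Subtracting the same combination of monomials in the $s_i$ increases the value. Only finitely many values occur in degree $n$, so this process stops, and
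\begin{equation}\label{subduction}
s=\sum_{|a|=n}c_as_0^{a_0}\cdots s_N^{a_N},\quad c_a\in k,\quad\hbox{with all terms of value }\geq\nu'(s).
\end{equation}
Set $\xi_i=s_i/s_0$. The local ring $R$ of $X_1$ at the center of $\nu'$ is a localization of $k[\xi]$, and \eqref{subduction} shows that $\xi$ is a generating sequence for $\nu'$ on $R$. By Lemma \ref{genseq} and Proposition \ref{regular}, for large $Q\subset\Phi'$ the ring $R_Q(\xi)$ is regular, with parameters $z_1,\dots,z_d$ whose values generate $Q$.

\smallskip\noindent\emph{Comparison with the toric modifications in $y$.} Let $\Oo_Q$ be the localization at the center of $\nu'$ of the integral closure in $K$ of $k[y^m\mid m\in M\cap Q]$. We claim that $\Oo_Q=R_Q(\xi)$ for large $Q$.

Since $y$ isolates $\nu'$, the ring $R_{\nu'}$ is the integral closure of the ring of $\nu'|k(y)$. As in Lemma \ref{separate}, any given element of $R_{\nu'}$ therefore lies in $\Oo_Q$ for large $Q$. The quotients $\xi^a/y^m$ of value zero form a finitely generated group. So for large $Q$ they are units in both rings, and $R\subset\Oo_Q$.

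If $\nu'(\xi^a)\in Q$, some positive power of $\xi^a$ is the product of such a unit by a monomial $y^m$ with $m\in M\cap Q$. Since $\Oo_Q$ is normal, it contains $\xi^a$. Thus $R_Q(\xi)\subset\Oo_Q$. Conversely, each $y^m$ with $m\in M\cap Q$ has the same value as some $\xi^a$, and so lies in $R_Q(\xi)$. This ring is regular, hence normal, and therefore contains $\Oo_Q$.

\smallskip\noindent\emph{Choice of the fan.} Let $E\subset\Phi'_{\geq0}$ be a finite set such that all of the above holds for $Q\supset E$. Include generators of $\Psi$ in $E$. In the dual of $M\otimes\R=\Phi'\otimes\R$, choose a projective fan which is compatible with $\Mm\cup E$ and regular for the lattice dual to $\Phi'$. Let $Z$ be the toric variety with character lattice $M$ defined by this fan, and $X'$ its normalization in $K$. If $\sigma$ is the cone picked by $\nu'$, then $Q=\check\sigma\cap\Phi'$ is basic and contains $E$. So the local ring of $X'$ at the center of $\nu'$ is the regular ring $\Oo_Q$.

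The subgroup $\Psi$ is convex and has generators in $Q$. It is therefore generated by part of the basis of $Q$, say by the values of $z_{r+1},\dots,z_d$. Then $\nu(z_1),\dots,\nu(z_r)$ are positive and form a basis of $\Phi$. The center $\mathfrak p$ of $\nu$ in $\Oo_Q$ contains the prime ideal $(z_1,\dots,z_r)$. The residual valuation on $\Oo_Q/\mathfrak p$ has rational rank $d-r$, so $\dim\Oo_Q/\mathfrak p\geq d-r$. Hence $\mathfrak p=(z_1,\dots,z_r)$, and (c) holds.
\end{proof}

\begin{corollary}\label{equations}
Assume that $k$ is algebraically closed and that $\nu$ has rational rank $d$. Then $X'$ has an embedding in some $\P^N$, with coordinates $U_i$ given by sections $s_i$, whose homogeneous ideal is generated by forms
$$U^{m^\ell}-\lambda_\ell U^{n^\ell}+\sum_{w(p)>w(m^\ell)}c^{(\ell)}_pU^p,\qquad\lambda_\ell\in k^*.$$
Here $w(p)=\sum p_i\nu(s_i)$, we have $w(m^\ell)=w(n^\ell)$, and the binomials $U^{m^\ell}-\lambda_\ell U^{n^\ell}$ generate a prime ideal with the same Hilbert function as the ideal of $X'$.
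\end{corollary}
\begin{proof}
Choose a power of $\pi^*L_Z$ and sections $s_i$ on $X'$ as we did on $X_1$. Since $k_\nu=k$, the components of $G$ for the grading by $\N\times\Phi$ have dimension at most one. So the kernel of $k[U_0,\dots,U_N]\to G$ is a prime ideal generated by homogeneous binomials. Evaluating each of them at the $s_i$ and applying \eqref{subduction} gives an equation of $X'$ of the stated form. The initial ideal of the ideal generated by these equations contains the binomial ideal. Comparison of Hilbert functions then shows that they generate the ideal of $X'$.
\end{proof}

\begin{remarks}\label{rem}
\begin{enumerate}
\item By (c), the parameters at the center form a finite generating sequence on a $\nu$-modification of the local ring of $X$. So the proof of (1)$\Rightarrow$(2) in Theorem \ref{local} also applies to local domains essentially of finite type over any field, with any residue field.
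\item One cannot always take $Z=\P^d$. Let $X$ be a nonsingular surface and $E\subset X$ a curve with $E\cdot E<0$. Let $\nu$ be $\ord_E$ or a valuation composed with it. If $Z=\P^2$, then by Lemma \ref{coarse} the strict transform of $E$ is the only curve of $X'$ above its image. It therefore supports an ample divisor. A multiple of $E$ would then move on $X$, which is impossible.
\end{enumerate}
\end{remarks}

\subsection{Rational valuations of rank one}
For these valuations the obstruction just described disappears. We use the following consequence of a theorem of Benoist (\cite{Be}, Th\'eor\`eme 0.4 of the arXiv version). \emph{Let $Y\subset\P^N$ be a closed subvariety of dimension $\geq2$ over an algebraically closed field, and $e\geq2$. The forms of degree $e$ whose zero set on $Y$ is not irreducible of codimension one lie in a closed set of codimension at least $e-1$.}

\begin{theorem}\label{rankone}
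Assume that $k$ is algebraically closed and that $\nu$ has rank one and rational rank $d$. Then Theorem \ref{main} {\rm(3)} holds with $Z=\P^d$, and with $\pi^*\Oo(1)$ a power of an ample line bundle $L$ of degree one. In a suitable basis $e_0,\dots,e_d$ of $\Z\times\Phi$, the semigroup $\Gamma(X',L,\nu)$ is a finitely generated subsemigroup of $\N^{d+1}$ which contains $e_1,\dots,e_d$ and all large multiples of $e_0$. In characteristic zero $X'$ can be taken nonsingular.
\end{theorem}
\begin{proof}
By Theorem \ref{main} we may assume that $X$ is normal and that the center $P$ of $\nu$ is a nonsingular point, with parameters $u_1,\dots,u_d$ whose values form a basis of $\Phi$. In characteristic zero we may also make $X$ nonsingular without changing it near $P$, by Hironaka's theorem \cite{Hi}. We shall obtain $X'$ by blowing up finitely many nonsingular points other than $P$.

Since $\nu$ has rank one, there is $c\geq2$ such that all elements of $m_P^c$ have value $>\max_i\nu(u_i)$. Embed $X$ in a projective space and let $V_e$ be the space of forms of degree $e$. View them as functions near $P$ by dividing by a power of a coordinate which does not vanish at $P$. For $e>c$, let $T\subset V_e^d$ be the affine subspace of those $(s_1,\dots,s_d)$ such that $s_i\equiv u_i$ modulo $m_P^c$. It is not empty, and its codimension is bounded independently of $e$. For large $e$, a general member of $T$ has the following two properties.

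\smallskip\noindent
$(\alpha)$ \emph{The zero scheme of $s_1,\dots,s_d$ on $X\setminus\{P\}$ is a finite set $S$ of reduced nonsingular points.} Indeed, the forms which vanish to order $c$ at $P$ realize every $1$-jet at every other point. Vanishing at a given singular point imposes $d$ conditions, and the singular locus has dimension $<d$. Vanishing non-transversally at a given nonsingular point imposes $d+1$ conditions.

\smallskip\noindent
$(\beta)$ \emph{Any $d-1$ independent linear combinations of the $s_i$ cut out an irreducible curve on $X$.} Indeed, apply Benoist's theorem $d-1$ times, to the successive intersections with their reduced structure. The $(d-1)$-tuples of forms which do not cut out an irreducible curve thus have codimension $\geq e-1$ in $V_e^{d-1}$. Letting ${\rm GL}_d$ act, we see that $(\beta)$ fails only in codimension $\geq e-1-d^2$ in $V_e^d$. For large $e$ this exceeds the codimension of $T$.

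\smallskip
Let $X'$ be the blowing-up of $S$, with exceptional divisor $D$, and $L=\Oo(e)(-D)$. The $s_i$ are sections of $L$ whose zero scheme is the reduced point $P$, so $L$ has degree one. By Lemma \ref{ZF}, for every large $n$ there is a section $g_n$ of $L^n$ with $g_n(P)\neq0$. Fix one such $n$ and consider
$$\pi=(g_n:s_1^n:\dots:s_d^n)\colon X'\longrightarrow\P^d.$$
The fiber through $P$ is $\{P\}$. Suppose that $\pi$ contracts a curve $C$. Then $P\notin C$, and $L\cdot C=0$ shows that $(s_1:\dots:s_d)$ is constant on $C$. Since $L$ is ample on $D$, the curve $C$ is not contained in $D$. Its image in $X$ is therefore one of the irreducible curves of $(\beta)$. But all of these pass through $P$. So $\pi$ is finite and $L$ is ample.

The $s_i$ are regular parameters at $P$, with $\nu(s_i)=\nu(u_i)$. Any extension $\mu$ of $\nu|k(\P^d)$ is centered at $P$, and so satisfies $\mu(s_i)=\nu(s_i)$. Each nonzero element of $\Oo_{X',P}$ is a finite sum of distinct monomials in the $s_i$ with unit coefficients. These monomials have distinct values, hence $\mu=\nu$. Thus (a) and (c) hold, and (b) follows from Proposition \ref{finite}.

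Set $e_0=(1,0)$ and $e_i=(1,\nu(u_i))$. The sections $s_i$ and $g_n$ show that $\Gamma=\Gamma(X',L,\nu)$ contains $e_1,\dots,e_d$ and all large multiples of $e_0$. By the last assertion of Proposition \ref{finite}, $\Gamma$ lies in the cone spanned by $e_0,\dots,e_d$. So $k[\Gamma]$ lies between $k[U_0^n,U_1,\dots,U_d]$ and $k[U_0,\dots,U_d]$, and $\Gamma$ is finitely generated.
\end{proof}

In particular ${\rm Proj}\,k[\Gamma]$ has normalization $\P^d$. For $d=1$ it is the monomial curve attached to the Weierstrass semigroup of $P$. A criterion for finite generation which also cuts out a single point by sections is given in \cite{AKL} for flags of hyperplane sections.

\section{The example of the nodal cubic}\label{cubic}
Take $k=\C$. Let $C\subset\P^2$ be an irreducible cubic with a node $o$, and let $q$, $q'$ be the two points of its normalization above $o$. Let $\nu$ be the rank two valuation composed of $\ord_C$ and $\ord_q$. For the failure of finite generation on $\P^2$ itself, for valuations attached to this cubic, see \cite{LXZ}, Theorem 6.1.

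Let $X'\to\P^2$ be a birational morphism of normal projective surfaces and $H$ the pull-back of a line. For ample $L$ on $X'$, the ratio $(L\cdot L)/(L\cdot H)^2$ is at most $1$, and it tends to $1$ when $L$ approaches the ray of $H$. Finite generation keeps it away from $1$, by an amount independent of $X'$.

\begin{proposition}\label{gap}
If $L$ is ample on $X'$ and $\Gamma(X',L,\nu)$ is finitely generated, then
$$L\cdot L\leq\frac{15}{16}(L\cdot H)^2.$$
\end{proposition}
\begin{proof}
Let $\rho\colon Y\to\P^2$ be a composition of point blowing-ups, beginning with that of $o$, which dominates $X'$. The strict transform $E$ of $C$ is nonsingular, and $\nu$ is the valuation of the flag $q\in E\subset Y$. Choose analytic coordinates $u,v$ at $o$ in which $C$ has equation $uv=0$.

The fiber $\rho^{-1}(o)$ contains a chain of curves $F_1,\dots,F_l$, each meeting the next, such that $q\in F_1$, $q'\in F_l$, and each $\ord_{F_i}$ is monomial in $u,v$. This holds after the first blowing-up. Blowing up $q$, $q'$ or a point $F_i\cap F_{i+1}$ inserts a curve of the same kind, and any other blowing-up leaves the chain as it is.

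Let $M$ be the pull-back to $Y$ of $L/(L\cdot H)$. It is semiample and big. We can write $M=H-D$, where $D$ is a $\rho$-exceptional $\Q$-divisor, effective by the negativity lemma. Set $\tau=\sup\{t\mid M-tE\hbox{ is big}\}$, so that $0<\tau\leq1/3$. We prove the two inequalities
\begin{equation}\label{two}
M\cdot M\leq1-(1-3\tau)^2,\qquad M\cdot M\leq1-\tau^2.
\end{equation}
The first gives the proposition when $\tau\leq1/4$, and the second when $\tau\geq1/4$.

For sufficiently divisible $j$, the sections of $jM$ are forms of degree $j$. No nonzero one is divisible by a power of the equation of $C$ with exponent $>j\tau$. Counting dimensions and letting $j$ tend to infinity gives the first inequality.

For the second, fix a rational $t$ with $0<t<\tau$, and let $M-tE=P_t+N_t$ be the Zariski decomposition. We use the description of the Newton--Okounkov body of the nef and big divisor $M$ given in \cite{LM}, Theorem 6.4 and its proof. The body is convex, has nonempty interior, and projects onto $[0,\tau]$. The curve $E$ is not a component of $N_t$, and the slice of the body above $t$ is the interval
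$$\big[\ord_q(N_t|_E),\ \ord_q(N_t|_E)+P_t\cdot E\big].$$
In particular $P_t\cdot E>0$.

Since the semigroup is finitely generated, every rational point of the body is the normalized value of a section. Apply this to the upper end of the slice, and remove the fixed part $tE+N_t$. We obtain an effective $\Q$-divisor $G\sim_\Q P_t$, not containing $E$, with $\ord_q(G|_E)=G\cdot E>0$. So the support of $G$ contains $q$ and not $q'$. If all the $P_t\cdot F_i$ were zero, every $F_i$ meeting this support would be contained in it. The support would then contain the whole chain, and hence $q'$. So some member $F$ of the chain has $P_t\cdot F>0$, and is therefore not a component of $N_t$.

The divisor $M-tE$ is the sum of a pull-back from $\P^2$ and of the exceptional divisor $\Theta=t(\rho^*C-E)-D$. Since $P_t$ is nef, the negativity lemma gives
$$0\leq\rho^*\rho_*P_t-P_t=N_t-\rho^*\rho_*N_t-\Theta.$$
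Hence $\ord_F\Theta\leq0$. With $\alpha=\ord_Fu$ and $\beta=\ord_Fv$, this reads $\ord_FD\geq t(\alpha+\beta)$.

Let $f$ be the form given by a general section of a base point free multiple $jM$, and let $m_o$ be the coefficient in $D$ of the exceptional curve of the first blowing-up. Then
$$jt(\alpha+\beta)\leq\ord_Ff\leq\max(\alpha,\beta)\,{\rm mult}_of=\max(\alpha,\beta)\,jm_o,$$
so that $m_o\geq t$. Writing $D$ in the orthogonal basis of total transforms of the exceptional curves, we find $M\cdot M\leq1-m_o^2\leq1-t^2$. Letting $t$ tend to $\tau$ completes the proof of \eqref{two}.
\end{proof}

\section{Conclusion}
For varieties over a field, Theorem \ref{main} determines exactly which valuations become finitely generated on a polarized modification. Proposition \ref{gap} shows that this modification can be neither omitted nor made small. Theorem \ref{local} shows that no preliminary modification is needed for toric local uniformization.

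Both theorems characterize Abhyankar valuations, and they do not settle the local uniformization of other valuations. For those, Theorem \ref{local} says that a torific family can always be spoiled by adding coordinates, so that the coordinates in the program of \cite{Te} must be chosen with care.

One question is left open by our construction. In characteristic zero, can the variety $X'$ of Theorem \ref{main} (2) always be taken nonsingular everywhere? We have proved this for rational valuations of rank one over an algebraically closed field. In general we obtain regularity only near the center of $\nu$.

\end{document}
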